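\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTa}{\TT^{\alpha}}
\newcommand{\TTb}{\TT^{\beta}}
\newcommand{\TTs}{\check{\TT}^{\alpha,\beta}}
\newcommand{\HHs}{\check{\mathcal{H}}^{\alpha,\beta}}
\newcommand{\Sab}{\mathcal{S}^{\alpha,\beta}}
\newcommand{\sigmaa}{\sigma^{\alpha}}
\newcommand{\sigmab}{\sigma^{\beta}}
\newcommand{\gam}{\check{\gamma}}
\newcommand{\gammaa}{\check{\gamma}^{\alpha}}
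\newcommand{\gammab}{\check{\gamma}^{\beta}}

\begin{document}

\title{An elementary proof of the concave corner Toeplitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Toeplitz algebra of a union of two half-planes in $\Z^2$.
Hayashi proved that it contains the compact operators and that its quotient by them is the pullback of the two half-plane Toeplitz algebras.
We give a short, self-contained proof for all slopes.
It uses neither Park's theorem on quarter-planes nor a normal form for the corner, and a single formula replaces the case-by-case construction of a rank-one operator.
As by-products, we obtain an explicit linear splitting of the extension and a proof of Park's theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Extensions of Toeplitz algebras relate the operators on a region of a lattice to those on its simpler parts at infinity.
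For a half-plane in $\Z^2$, the part at infinity is the whole lattice, and the extension goes back to Coburn--Douglas \cite{CD71}.
For a convex corner, that is, an intersection of two half-planes, one also sees the two half-planes.
The corresponding extension is due to Douglas--Howe \cite{DH71} for the standard quadrant and to Park \cite{Pa90} for arbitrary slopes.
Its index theory was developed further by Jiang \cite{Ji95} and was applied by Hayashi \cite{Ha18} to corner states of lattice Hamiltonians.

A {\em concave corner} is a union of two half-planes.
The main theorem of \cite{Ha19} (Theorem~2.7 there) states that its Toeplitz algebra $\TTs$ fits into a short exact sequence
\begin{equation*}
0 \to K(\HHs) \to \TTs \overset{\gam}{\to} \Sab \to 0,
\end{equation*}
where $\Sab$ is the pullback of the two half-plane algebras over $C(\T^2)$.
The proof in \cite{Ha19} deduces the surjectivity of $\gam$ from Park's theorem.
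To find a rank-one projection, it normalizes the slopes by the action of $SL(2,\Z)$ and counts lattice points in five cases.
It then inverts $\gam$ modulo compact operators by estimating quotient norms.

This sequence is used again in \cite{Ha21}, and related ones have been studied by several methods.
Thiang \cite{Th20} treats corners with imperfect boundaries and outlines the concave case, and Polo Ojito \cite{Po22} obtains an analogous sequence for magnetic quarter-plane systems.
Polo Ojito--Prodan--Stoiber \cite{OPS24} recover Park's sequences from the $C^*$-algebra of a groupoid built on the closure of the set of translates of the region.

In this paper, we prove Hayashi's theorem directly from the action of the generators on basis vectors.
The only facts used beyond the basics of Hilbert space operators are that a $*$-homomorphism of $C^*$-algebras is contractive with closed range, and that a non-cyclic subgroup of $\R$ is dense.
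The main simplification comes from fixing one lattice vector $u$ that points into the first half-plane and out of the second.
Let $T_u$ be the compression of the translation by $u$ to the corner.
The projections $1-T_uT_u^*$ and $1-T_u^*T_u$ are supported on two half-strips, one along each edge.
If we translate one half-strip so that it just touches the other, we get a rank-one operator (Proposition~\ref{contain}).
The range projections of $T_{nu}$, for $n \geq 1$, glue a lift from one edge to a lift from the other, which gives surjectivity (Proposition~\ref{surj}).
These two arguments replace the normalization, the five cases and Park's theorem.

The other two steps streamline existing ideas.
The symbol maps are obtained by translating along an edge, as in \cite{Pa90,Ha19}; we write them as strong limits, in the manner of the limit operator method \cite{RRS04}.
To identify the kernel, we cut the corner in two as in Proposition~2.8 of \cite{Ha19}, but we need no estimate of quotient norms.
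We also note that compact operators are built from range projections of the generators in \cite{Ji95,Ha19}, and that for the standard quadrant the product of the two edge projections already has rank one (see \cite{DH71,Th20}).
Lifting one component and then correcting the other is the usual approach to surjectivity onto a pullback (compare \cite{Po22}).

Sect.~2 contains the definitions, the proof of the theorem and the resulting Fredholm criterion.
The appendix lists the changes needed for open half-planes and for convex corners.

\section{The concave corner Toeplitz algebra and its extension}

\subsection{Setup}
Let $\{e_z\}_{z\in\Z^2}$ be the standard basis of $l^2(\Z^2)$, and define $M_v$ by $M_ve_z=e_{z+v}$.
For $X\subset\Z^2$, let $P_X$ be the orthogonal projection onto $l^2(X)$, and let $\TT(X)$ be the $C^*$-algebra generated by the operators
\begin{equation*}
T^X_v:=P_XM_vP_X \qquad (v\in\Z^2).
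\end{equation*}
Operators on $l^2(X)$ are always extended by zero to $l^2(\Z^2)$, so the unit of $\TT(X)$ is $P_X$.
We have $(T^X_v)^*=T^X_{-v}$ and
\begin{equation}\label{range}
T^X_v(T^X_v)^*=P_{X\cap(X+v)}.
\end{equation}
The Fourier transform identifies $\TT(\Z^2)$ with $C(\T^2)$.

Let $-\infty\leq\alpha<\beta\leq+\infty$, with at least one of $\alpha$ and $\beta$ finite.
We put $a(x,y):=y-\alpha x$ and $b(x,y):=\beta x-y$, where the form belonging to an infinite slope is understood to be $x$.
All we use about the linear forms $a$ and $b$ is that they are linearly independent.
In particular,
\begin{equation}\label{finite}
\text{a subset of $\Z^2$ on which $a$ and $b$ are both bounded is finite.}
\end{equation}
The two half-planes and the concave corner are
\begin{equation*}
A:=\{z\in\Z^2\mid a(z)\geq0\},\qquad B:=\{z\in\Z^2\mid b(z)\geq0\},\qquad \Sigma:=A\cup B.
\end{equation*}
In the notation of \cite{Ha19}, $\TTa=\TT(A)$, $\TTb=\TT(B)$, $\TTs=\TT(\Sigma)$ and $\HHs=l^2(\Sigma)$.
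We abbreviate $T^\Sigma_v$ to $T_v$.
A nonempty open cone in $\R^2$ contains a lattice point, so we can fix $u\in\Z^2$ with
\begin{equation*}
a(u)>0>b(u).
\end{equation*}

For a {\em word} $W=(v_1,\dots,v_k)$ of lattice vectors, let $W^X:=T^X_{v_k}\cdots T^X_{v_1}$.
These operators span a dense $*$-subalgebra of $\TT(X)$.
We call $z,\ z+v_1,\ \dots,\ z+v_1+\dots+v_k$ the {\em path} from $z$.
Then
\begin{equation}\label{path}
W^Xe_z=
\begin{cases}
e_{z+v_1+\dots+v_k} & \text{if the path from $z$ lies in $X$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Hence, for $X\subset Y$, the vectors $W^Xe_z$ and $W^Ye_z$ can differ only if the path from $z$ meets $Y\setminus X$.
We write $R_W$ for the maximum of $|a|$ and $|b|$ on the path from $0$.

\subsection{Symbol maps onto the half-plane algebras}
For subsets of $\Z^2$, we write $X_n\to Y$ if the indicator functions converge pointwise.

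\begin{lemma}\label{limit}
Suppose that $X-z_n\to Y$ and $|z_n|\to\infty$.
Then
\begin{equation*}
\pi(T):=\slim_{n\to\infty}M_{z_n}^*TM_{z_n}
\end{equation*}
defines a surjective $*$-homomorphism $\pi\colon\TT(X)\to\TT(Y)$.
It maps $T^X_v$ to $T^Y_v$ and vanishes on every compact operator in $\TT(X)$.
\end{lemma}

\begin{proof}
The contractions $M_{z_n}^*W^XM_{z_n}=W^{X-z_n}$ converge strongly to $W^Y$ by (\ref{path}).
Since conjugation by $M_{z_n}$ is isometric, the limit exists for all $T\in\TT(X)$ and defines a linear contraction into $\TT(Y)$.
It preserves products and adjoints of words, so it is a $*$-homomorphism, and its range is closed and contains the generators.
Finally, $M_{z_n}\to0$ weakly, so $TM_{z_n}\to0$ strongly when $T$ is compact.
\end{proof}

Since $A-nu\to\Z^2$ and $B+nu\to\Z^2$, we obtain the usual symbol maps $\sigmaa\colon\TTa\to\TT(\Z^2)$ and $\sigmab\colon\TTb\to\TT(\Z^2)$, which send $T^A_v$ and $T^B_v$ to $M_v$.
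Their pullback is
\begin{equation*}
\Sab:=\{(S^\alpha,S^\beta)\in\TTa\oplus\TTb\mid\sigmaa(S^\alpha)=\sigmab(S^\beta)\}.
\end{equation*}
To apply Lemma~\ref{limit} to $\Sigma$, we need lattice points that go to infinity along an edge.

\begin{lemma}\label{points}
There are $z_n\in\Z^2$ with $0\leq a(z_n)\to0$ and $b(z_n)\to-\infty$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, we choose $w\in\Z^2$ such that $0\leq a(w)<\epsilon$ and the strip $L:=\{z\in\Z^2\mid 0\leq a(z)\leq a(w)\}$ is infinite.
If $a$ is not injective on $\Z^2$, then $w=0$ will do.
Otherwise, $a(\Z^2)$ is non-cyclic, hence dense in $\R$, and any $w$ with $0<a(w)<\epsilon$ will do.
By (\ref{finite}), $b$ is unbounded on $L$.
As $L$ is invariant under $z\mapsto w-z$, it follows that $b$ is unbounded below on $L$.
\end{proof}

For these points, $A-z_n=\{a\geq-a(z_n)\}\to A$ and $B-z_n\to\emptyset$, so that $\Sigma-z_n\to A$.
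Exchanging $a$ and $b$, we get points $z_n'$ with $\Sigma-z_n'\to B$.
Lemma~\ref{limit} now gives the following.

\begin{proposition}\label{symbols}
There are surjective $*$-homomorphisms $\gammaa\colon\TTs\to\TTa$ and $\gammab\colon\TTs\to\TTb$ with $\gammaa(T_v)=T^A_v$ and $\gammab(T_v)=T^B_v$.
Both vanish on every compact operator in $\TTs$.
\end{proposition}

The maps $\sigmaa\circ\gammaa$ and $\sigmab\circ\gammab$ agree on generators, so $\gam:=(\gammaa,\gammab)$ is a $*$-homomorphism from $\TTs$ to $\Sab$.

\subsection{Compact operators in $\TTs$}

\begin{proposition}\label{contain}
The algebra $\TTs$ contains $K(\HHs)$.
\end{proposition}

\begin{proof}
By (\ref{range}), $\TTs$ contains the projections $P_{D_+}$ and $P_{D_-}$ associated with the half-strips
\begin{align*}
D_+&:=\Sigma\setminus(\Sigma+u)=\{z\in\Z^2\mid 0\leq a(z)<a(u),\ b(z)<b(u)\},\\
D_-&:=\Sigma\setminus(\Sigma-u)=\{z\in\Z^2\mid 0\leq b(z)<-b(u),\ a(z)<-a(u)\}.
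\end{align*}
They are nonempty, since $z_n\in D_+$ and $z_n'\in D_-$ for large $n$.
We order $\Z^2$ by the value of $b-a$, breaking ties by the value of $a$.
This is a translation invariant total order $\preceq$.
For every $t\in\R$, the sets $D_+\cap\{b-a\geq t\}$ and $D_-\cap\{b-a\leq t\}$ are finite by (\ref{finite}).
Thus $D_+$ has a largest element $p$, and $D_-$ has a smallest element $q$.
If $z\in D_-$, then $z+p-q\succeq p$, so $z+p-q$ lies in $D_+$ exactly when $z=q$.
This says that
\begin{equation*}
E:=P_{D_+}T_{p-q}P_{D_-}\in\TTs
\end{equation*}
maps $e_q$ to $e_p$ and all other basis vectors to $0$.
For any $r,s\in\Sigma$, the operator $T_{r-p}ET_{q-s}$ is then the matrix unit mapping $e_s$ to $e_r$.
These matrix units span a dense subspace of $K(\HHs)$.
\end{proof}

\subsection{Exactness of the sequence}
We can now state the theorem.

\begin{theorem}[Hayashi \cite{Ha19}]\label{main}
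The sequence of $C^*$-algebras
\begin{equation*}
0\to K(\HHs)\to\TTs\overset{\gam}{\to}\Sab\to0
\end{equation*}
is exact.
\end{theorem}

It remains to study the kernel and the range of $\gam$.
Let $Q$ be the projection onto $l^2(\{z\in\Z^2\mid a(z)\geq b(z)\})$.

\begin{proposition}\label{kernel}
For every $T\in\TTs$, the operator $T-\gammaa(T)Q-\gammab(T)(1-Q)$ is compact.
\end{proposition}

\begin{proof}
This operator depends linearly and continuously on $T$, so we may assume that $T=W^\Sigma$.
It then equals $(W^\Sigma-W^A)Q+(W^\Sigma-W^B)(1-Q)$.
Suppose that $(W^\Sigma-W^A)Qe_z\neq0$.
Then $b(z)\leq a(z)$, and the path from $z$ meets $\Sigma\setminus A$, where $a\leq0\leq b$.
Hence
\begin{equation*}
-R_W\leq b(z)\leq a(z)\leq R_W.
\end{equation*}
By (\ref{finite}), there are only finitely many such $z$, so the first summand has finite rank.
So has the second, by the same argument with $a$ and $b$ exchanged.
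\end{proof}

\begin{proposition}\label{surj}
The map $\gam\colon\TTs\to\Sab$ is surjective.
\end{proposition}

\begin{proof}
We first observe that
\begin{equation}\label{far}
\lim_{n\to\infty}\|(S-\sigmaa(S))P_{A+nu}\|=0\qquad\text{for all } S\in\TTa.
\end{equation}
Indeed, if $S=W^A$ and $na(u)>R_W$, then every path from $A+nu$ stays in $A$, and the operator in (\ref{far}) is zero.
The general case follows by density, since the norm in (\ref{far}) is at most $2\|S\|$.

Let $(S^\alpha,S^\beta)\in\Sab$, and choose $F,G\in\TTs$ with $\gammaa(F)=S^\alpha$ and $\gammab(G)=S^\beta$.
For $n\geq1$, put
\begin{equation*}
F_n:=F+(G-F)T_{nu}T_{nu}^*\in\TTs.
\end{equation*}
Since $A+nu\subset A$ and $B+nu\supset B$, formula (\ref{range}) gives $\gam(T_{nu}T_{nu}^*)=(P_{A+nu},P_B)$.
Therefore
\begin{equation*}
\gam(F_n)=\bigl(S^\alpha+\gammaa(G-F)P_{A+nu},\ S^\beta\bigr).
\end{equation*}
We have $\sigmaa(\gammaa(G-F))=\sigmab(S^\beta)-\sigmaa(S^\alpha)=0$, so (\ref{far}) shows that $\gam(F_n)\to(S^\alpha,S^\beta)$ in norm.
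As the range of $\gam$ is closed, it contains $(S^\alpha,S^\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{symbols} and \ref{contain} give $K(\HHs)\subset\Ker\gam$.
Proposition~\ref{kernel} gives the reverse inclusion, and $\gam$ is onto by Proposition~\ref{surj}.
\end{proof}

Theorem~\ref{main} identifies $\Sab$ with a unital $C^*$-subalgebra of the Calkin algebra of $\HHs$.
Atkinson's theorem therefore yields Theorem~2.9 of \cite{Ha19}.

\begin{corollary}
An element $T$ of $\TTs$ is a Fredholm operator on $\HHs$ exactly when $\gammaa(T)$ is invertible in $\TTa$ and $\gammab(T)$ is invertible in $\TTb$.
\end{corollary}

\begin{remark}
It is pointed out in \cite{Ha19} that Park's linear splitting, given by compression, does not carry over directly to concave corners.
A substitute is
\begin{equation*}
\rho(S^\alpha,S^\beta):=S^\alpha Q+S^\beta(1-Q),
\end{equation*}
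which is a bounded linear map from $\Sab$ to $B(\HHs)$.
Any $S\in\Sab$ is of the form $\gam(T)$, and then $\rho(S)-T\in K(\HHs)$ by Proposition~\ref{kernel}.
Hence $\rho(S)\in\TTs$ and $\gam(\rho(S))=S$.
\end{remark}

\appendix
\section{Open half-planes and convex corners}

The appendix of \cite{Ha19} also allows $A=\{a>0\}$ or $B=\{b>0\}$, or both.
Theorem~\ref{main} holds in these cases with two changes to the proof.
\begin{itemize}
\item If $A$ is open, we apply Lemma~\ref{points} to the pair $(-a,b)$.
Then $0\geq a(z_n)\to0$, so again $A-z_n\to A$ and $\Sigma-z_n\to A$.
The same applies to $B$.
\item The inequalities describing $D_\pm=\Sigma\setminus(\Sigma\pm u)$ change only in their strictness, which does not affect the finiteness argument.
These sets are nonempty because
\begin{equation}\label{nonempty}
\gammaa(P_{D_+})=P_A-P_{A+u}\neq0,\qquad\gammab(P_{D_-})=P_B-P_{B-u}\neq0.
\end{equation}
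\end{itemize}

The argument also proves Park's theorem \cite{Pa90}, which is the statement of Theorem~\ref{main} with $\Sigma:=A\cap B$.
The half-planes may again be closed or open, and there are three further changes.
\begin{itemize}
\item We apply Lemma~\ref{points} with $-b$ in place of $b$.
Then $B-z_n\to\Z^2$, so $\Sigma-z_n\to A$.
The points $z_n'$ are chosen symmetrically.
\item In Proposition~\ref{contain}, we now have $D_+=(A\setminus(A+u))\cap B$ and $D_-=A\cap(B\setminus(B-u))$.
They are nonempty by (\ref{nonempty}).
We order $\Z^2$ by $a-b$ instead of $b-a$, so that $D_+$ again has a largest element and $D_-$ a smallest one.
\item In Proposition~\ref{kernel}, we exchange $Q$ and $1-Q$.
Indeed, if $a(z)\leq b(z)$ and the path from $z$ meets $A\setminus\Sigma$, where $b\leq0\leq a$, then $-R_W\leq a(z)\leq b(z)\leq R_W$.
The other edge is symmetric.
\end{itemize}
The proof of Proposition~\ref{surj} is unchanged in all cases.

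\end{document}
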